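\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{claim}{Claim}

\begin{document}

\title[Plancherel measures and conductors]
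{Plancherel measures, conductors, and finiteness for exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the conductor defined by Harish-Chandra's Plancherel
measure bounds the depth of an irreducible representation of a proper
Levi subgroup of a split almost simple $p$-adic group. No restriction is
placed on $p$ or on the representation. It follows that a split adjoint
group of type $E_6$ or $E_7$ over a number field has only finitely many
cuspidal automorphic representations with prescribed components outside
a given finite set of places.
\end{abstract}

\maketitle

\section{Introduction}

A set of irreducible admissible representations of a reductive $p$-adic
group has bounded depth if a single compact open subgroup has a non-zero
fixed vector in each of them. By a theorem of Bernstein \cite{bernstein},
this means that the set meets only finitely many Bernstein components.
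For $GL(n)$, the theory of newvectors \cite{jpss} shows that a bound on
the conductor of the $\epsilon$-factor is a bound on the depth. The
Langlands conjectures predict the same for other groups, although for
most of them there is no theory of newvectors.

Let $F$ be a finite extension of $\Q_p$, with residue field of order $q$.
Let $G$ be an absolutely almost simple group over $F$, and $P=MN$ a
proper parabolic subgroup. An irreducible representation $\pi$ of $M(F)$
has a Plancherel measure $\mu(s,\pi)$, which is a rational function of
$q^{-s}$ defined by intertwining operators (see Section
\ref{section:local}). We study the positive real number
\[\kappa(\pi)=\lim_{\re s\to+\infty}\mu(s,\pi).\]
Langlands \cite[Appendix II]{langlands} conjectured a formula for
$\mu(s,\pi)$ in terms of the Artin factors of $r\circ\phi_\pi$. Here
$\phi_\pi$ is the parameter of $\pi$, and $r$ is the representation of
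${}^LM$ on the Lie algebra dual to $N$. For suitable Haar measures his
formula gives
\[\kappa(\pi)=q^{\,\dim N+{\rm Swan}(r\circ\phi_\pi)}.\]
Thus $\kappa(\pi)$ is a conductor, and its definition needs neither a
parameter nor a Whittaker model. When $M$ is of type $E_6$ or $E_7$, it
is attached to the standard representation of dimension $27$ or $56$.
Together with the expected properties of the local Langlands
correspondence, the formula implies:

\begin{conjecture}
For every $C>0$, the irreducible representations $\pi$ of $M(F)$ with
$\kappa(\pi)\leq C$ have bounded depth.
\end{conjecture}

For $G$ of type $A$ the conductor is computed in \cite{bhk}, and for
quasi-split classical groups one has the endoscopic classification
\cite{arthur13}. For tame groups and $p$ prime to the order of the Weyl
group, such questions can be approached through explicit types
\cite{kim,fintzen}. Thus Kim, Shin and Templier \cite{kst} relate the
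depth of a tame supercuspidal representation to its formal degree, and
Cotner and Feng \cite{cotnerfeng} compare it with the depth of the
Fargues--Scholze parameter. It is pointed out in \cite[Section 1.2]{kst}
that the relation with the conductor is open in general. None of these
results covers all representations of $E_6$ or $E_7$ at small primes. Our
main result holds for every $p$.

\begin{theorem}\label{conductor}
The conjecture is true for every split almost simple group $G$ over $F$
and every proper parabolic subgroup $P=MN$.
\end{theorem}

One consequence is a local converse theorem, up to finite ambiguity,
which uses no twists.

\begin{corollary}\label{converse}
Let $G$ be as in Theorem \ref{conductor}, with $P$ maximal. Only finitely
many generic supercuspidal representations of $M(F)$ have a given central
character and given Langlands--Shahidi $\gamma$-factors.
\end{corollary}

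Now let $k$ be a number field with ad\`ele ring $\A$. A cuspidal
representation of $GL_n(\A)$ is determined by its components outside a
finite set $S$ of places \cite{js}. For other groups this fails, but
Arthur's conjectures predict that only finitely many possibilities remain
at $S$. In other words, the Hecke eigenvalues should bound both the
archimedean parameter and the level at $S$. For quasi-split classical
groups this comes from the transfer to $GL(n)$ \cite{arthur13}. As far as
we know it has been open for $E_6$ and $E_7$, where there is no such
transfer.

\begin{theorem}\label{finite}
Let $G$ be an absolutely simple adjoint group over $k$ which is split at
all finite places, and let $P=MN$ be a proper parabolic $k$-subgroup.
Let $\pi$ be a cuspidal automorphic representation of $M(\A)$, and $S$ a
finite set of places. Then there are only finitely many cuspidal
automorphic representations $\pi'$ of $M(\A)$ with $\pi'_v\simeq\pi_v$
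for all $v\notin S$.
\end{theorem}

\begin{corollary}\label{e6e7}
The same finiteness holds for the cuspidal representations of the split
adjoint groups of types $E_6$ and $E_7$ over $k$. It also holds for the
adjoint group of type $E_7$ over $\Q$ that acts on Baily's exceptional
tube domain \cite{baily}.
\end{corollary}

Both theorems are deduced from a statement about supercuspidal
representations of maximal Levi subgroups. We write $\bar N$ for the
unipotent radical of the opposite parabolic subgroup.

\begin{theorem}\label{rankone}
Let $G$ be a split connected reductive group over $F$, and $P=LN$ a
maximal parabolic subgroup. Let $G^+$ be the almost simple subgroup
generated by $N$ and $\bar N$, and put $L^+=L\cap G^+$. For every $C>0$
there is an open subgroup of $L^+(F)$ which has a non-zero fixed vector
in every irreducible supercuspidal representation $\sigma$ of $L(F)$ with
$\kappa(\sigma)\leq C$.
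\end{theorem}

The proof of Theorem \ref{rankone} is global. Suppose that $\sigma_n$ has
growing depth and bounded conductor. We embed $\sigma_n$ in a family of
cusp forms with bounded ramification elsewhere. The functional equation
of Eisenstein series confines the Euler products of these forms to a
compact set of holomorphic functions. Within this set a single Euler
factor cannot vary freely, because its poles have to be cancelled by the
other factors. On the other hand, as $n\to\infty$ the Hecke eigenvalues
at one place become independent of those at all other places. To prove
this independence without constructing $\sigma_n$, we show by a
divisibility argument that $\sigma_n$ accounts for a positive proportion
of a family defined by a type on a fixed compact subgroup.

\section{Plancherel measures}

\subsection{Bounded depth}\label{section:depth}
Let $L$ be a connected reductive group over $F$, and $H$ a connected
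normal subgroup. A set of irreducible representations of $L(F)$ is
\emph{bounded on $H$} if some open subgroup of $H(F)$ has a non-zero
fixed vector in each of them.

Let $Z$ be the connected centre of $L$, and $L_1,\ldots,L_r$ the almost
simple factors of its derived group. The image of
$Z(F)\times\prod L_i(F)$ in $L(F)$ is open, normal and of finite index.
So an irreducible representation restricts to a finite sum of conjugates
of some $\omega\otimes\sigma_1\otimes\cdots\otimes\sigma_r$, by elements
of a fixed finite set. Boundedness on $H$ therefore means that the
characters $\omega$ are trivial on a fixed open subgroup of
$(Z\cap H)(F)$, and that the $\sigma_i$ have bounded depth whenever
$L_i\subset H$. This has two consequences:
\begin{itemize}
\item A set which is bounded on connected normal subgroups whose Lie
algebras span that of $H$ is bounded on $H$.
\item Boundedness on $H$ is unaffected if each representation is replaced
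by an irreducible constituent of its restriction to a connected normal
subgroup containing $H$.
\end{itemize}

\subsection{Local theory}\label{section:local}
Let $G$ be a connected reductive group over a local field, and let $P=MN$
and $\bar P=M\bar N$ be opposite parabolic subgroups. Fix Haar measures
on $N$ and $\bar N$. Put $\Delta(m)=\det(\Ad(m)|\fn)$. Let $R(N)$ be the
set of roots of a maximal torus of $M$ in $\fn$. For $a\in R(N)$, the
integer $n_a=\langle\Delta,a^\vee\rangle$ is positive.

For an irreducible admissible representation $\pi$ of $M$, the operator
\[J(s):I_P(\pi\otimes|\Delta|^s)\to I_{\bar P}(\pi\otimes|\Delta|^s),
\qquad (J(s)f)(g)=\int_{\bar N}f(\bar ng)\,d\bar n,\]
is defined for $\re s\gg0$ and continues meromorphically. Here $I_P$ is
normalised induction. Integration over $N$ defines an operator
$\bar J(s)$ in the other direction, and
\[\bar J(s)J(s)=\mu(s,\pi)^{-1}.\]
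Suppose that $\pi$ is unitary and that $s\in i\R$ is not a pole. Then
$\bar J(s)$ is the adjoint of $J(s)$, for the norms given by integration
over $\bar N$ on $I_P$ and over $N$ on $I_{\bar P}$. Hence
\begin{equation}\label{norm}
\|J(s)f\|^2=\mu(s,\pi)^{-1}\|f\|^2 .
\end{equation}
For these facts see \cite{waldspurger,arthur89}. The integrals involve
only $N$ and $\bar N$. So $\mu$ does not change if $G$ is replaced by a
connected normal subgroup containing $N$, and $\pi$ by a constituent of
its restriction.

\subsubsection{Non-archimedean fields}
Let $G$ be split over $F$. Let $\cO$ be the ring of integers and $\varpi$
a uniformiser. For $m\geq1$ let $K_m$ be the kernel of
$G(\cO)\to G(\cO/\varpi^m)$, and let $M_m$, $N_m$, $\bar N_m$ be its
intersections with $M$, $N$, $\bar N$.

Let $(L,\sigma)$ be the supercuspidal support of $\pi$. A reduced root
$\alpha$ of the centre of $L$ in $\fn$ determines a Levi subgroup
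$G_\alpha$ in which $L$ is maximal. For compatible measures, the product
formula reads
\[\mu(s,\pi)=\prod_\alpha\mu_\alpha(\sigma\otimes|\Delta|^s),\]
where $\mu_\alpha$ is the Plancherel measure for $L\subset G_\alpha$
(see \cite[IV.3, V.2]{waldspurger} and \cite[Appendix B]{ganichino}). By
a theorem of Silberger \cite{silberger}, \cite[1.6]{heiermann}, on the
unramified twists $\sigma_0\otimes\chi$ of a suitable unitary base point
one has
\[\mu_\alpha=c\,\frac{(1-X)(1-X^{-1})}{(1-X/b_1)(1-X^{-1}/b_1)}\cdot
\frac{(1+X)(1+X^{-1})}{(1+X/b_2)(1+X^{-1}/b_2)}.\]
Here $c>0$, $b_1,b_2\geq1$, and $X=\chi(h_\alpha)$ for an element
$h_\alpha\in L(F)$ whose valuation is a non-zero multiple of
$\alpha^\vee$. This function tends to $\kappa_\alpha(\sigma)=cb_1b_2$ as
$X\to0$ or $X\to\infty$. Also $|1\mp X/b|^2\geq|1\mp X|^2/b$ for $|X|=1$
and $b\geq1$. We obtain:

\begin{proposition}\label{kappa}
The limit $\kappa(\pi)$ exists, is positive, and depends only on the
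Bernstein component of $\pi$. It equals
$\prod_\alpha\kappa_\alpha(\sigma)$. If $P$ is maximal and $\pi$ is
unitary and supercuspidal, then $\mu(s,\pi)\leq\kappa(\pi)$ for all
$s\in i\R$.
\end{proposition}

An upper bound for $\mu$ in terms of the depth is easy.

\begin{proposition}\label{upper}
If $\pi$ is unitary and has a non-zero $M_m$-fixed vector, then
$\mu(s,\pi)\leq(\vol N_m\,\vol\bar N_m)^{-1}$ for all $s\in i\R$.
\end{proposition}

\begin{proof}
Let $u$ be a fixed unit vector. Let $f$ be the $K_m$-invariant function
supported on $PK_m=P\bar N_m$ with $f(1)=u$. Then $J(s)f$ is
$K_m$-invariant, and
\begin{equation}\label{value}
(J(s)f)(1)=\vol(\bar N_m)\,u .
\end{equation}
Thus $\|J(s)f\|^2\geq\vol(N_m)\vol(\bar N_m)^2$, while
$\|f\|^2=\vol(\bar N_m)$. Now apply \eqref{norm}.
\end{proof}

We also need the following special case of the lower bound.

\begin{proposition}\label{twist}
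Let $G$ be semisimple, $P$ maximal, and $\pi$ unitary and supercuspidal.
Then $\kappa(\pi\otimes\chi\circ\Delta)\to\infty$ as the conductor of the
unitary character $\chi$ of $F^*$ tends to infinity.
\end{proposition}

\begin{proof}
After multiplying $\chi$ by a unitary unramified character, we may assume
that $J=J(0)$ is defined. Put $\Lambda=\fg(\cO)$. Fix a unit vector $u$
of $\pi$ and an integer $m_0$ such that $M_{m_0}$ fixes $u$ and
$K_m=\exp(\varpi^m\Lambda)$ for $m\geq m_0$. Fix an additive character
$\psi$ of conductor $\cO$.

Let $e$ be the conductor exponent of $\chi$, assumed large, and put
$m=\lceil 2e/3\rceil$. Then $\exp$ induces a group isomorphism
$\varpi^m\Lambda/\varpi^e\Lambda\simeq K_m/K_e$. There is $c\in F$ with
$|c|=q^e$ such that $\chi(\exp x)=\psi(cx)$ on $\varpi^m\cO$. Let
$\xi\in\fg^*$ be equal to $d\Delta$ on $\fm$ and to zero on
$\fn+\bar\fn$. The character $\theta(\exp X)=\psi(c\xi(X))$ of $K_m$
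equals $\chi\circ\Delta$ on $M_m$, and is trivial on $N_m$ and
$\bar N_m$. So there is $f\in I_P(\pi\otimes\chi\circ\Delta)$, supported
on $PK_m$, with $f(x)=\theta(x)u$ for $x\in K_m$. Both $f$ and $Jf$
transform by $\theta$ under right translation by $K_m$.

We show that $Jf$ is supported on $\bar PK_{m_0}$ when $e$ is large.
Otherwise, along a sequence with $e\to\infty$, there are points
$x\in G(\cO)\setminus\bar PK_{m_0}$ with $u'=(Jf)(x)\neq0$. We may assume
that they converge to some $x_\infty\notin\bar PK_{m_0}$. Put
$\xi_x=\Ad^*(x)\xi$. For $y\in\bar P\cap K_m$ we have
$(Jf)(yx)=\theta(x^{-1}yx)u'$. Taking $y\in\bar N_m$ gives
\[\xi_x|_{\bar\fn}=O(q^{m-e})=o(1).\]
Taking $y=\exp X\in M_m$ shows that $\pi(y)u'=\psi(c(\xi_x-\xi)(X))u'$.

We now use an argument of Howe \cite{howe}. Since $\pi$ is irreducible,
$\langle\pi(g)u,u'\rangle\neq0$ for some $g\in M(F)$. So the character
just found is trivial on $M_m\cap gM_{m_0}g^{-1}$. Passing to dual
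lattices in $\fm^*$,
\[c(\xi_x-\xi)|_\fm\in\varpi^{-m}\fm(\cO)^*
+\Ad^*(g)\,\varpi^{-m_0}\fm(\cO)^*.\]
Divide by $c$ and let $e\to\infty$. It follows that every $M$-invariant
polynomial without constant term vanishes at
$(\xi_{x_\infty}-\xi)|_\fm$.

Identify $\fg^*$ with $\fg$ by the Killing form. Then $\xi$ becomes a
central element of $\fm$ with centraliser $M$. We have shown that
$\Ad(x_\infty)\xi\in\xi+Y+\bar\fn$ with $Y\in\fm$ nilpotent. The left
side is semisimple, so $Y=0$. Since $\xi+\bar\fn=\Ad(\bar N)\xi$, we get
$x_\infty\in\bar P$, a contradiction.

Finally, let $n\in N_{m_0}$. As $n$ normalises $K_m$, we have
$f(\bar nn)=0$ unless $\bar n\in\bar N_m$. Thus
$\|(Jf)(n)\|\leq\vol(\bar N_m)$, and so
$\|Jf\|^2\leq\vol(N_{m_0})\vol(\bar N_m)^2$. By \eqref{norm} and
Proposition \ref{kappa},
\[\kappa(\pi\otimes\chi\circ\Delta)\geq
\bigl(\vol(N_{m_0})\vol(\bar N_m)\bigr)^{-1}\longrightarrow\infty.
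\qedhere\]
\end{proof}

\subsubsection{Archimedean fields}
Over $\R$ and $\C$, Langlands' formula is a theorem
\cite[Theorem 2.1 and Section 3]{arthur89}. Up to a positive constant
depending only on the measures, $\mu(s,\pi)^{-1}$ equals
\[\frac{L(0,r\circ\phi_s)\,L(0,r^\vee\circ\phi_s)}
{L(1,r\circ\phi_s)\,L(1,r^\vee\circ\phi_s)},\]
where $\phi_s$ is the parameter of $\pi\otimes|\Delta|^s$. Regard $G$ as
a real group. By the reflection formula, a character of the Weil group
with exponent $z$ contributes $\pm(2\pi/z)\tan(\pi z/2)^{\pm1}$. A
two-dimensional summand with exponents $z_1,z_2$ contributes
$\pm(2\pi)^2/z_1z_2$. This gives:

\begin{proposition}\label{arch}
Let $\lambda$ be the infinitesimal character of $\pi$. Then
\[\mu(s,\pi)=C\,Q(s,\pi)\,T(s,\pi),\qquad
Q(s,\pi)=\prod_a(\langle\lambda,a^\vee\rangle+n_as),\]
where $a$ runs over the roots in $\fn\otimes_\R\C$ and $C>0$ is
independent of $\pi$. The function $T(s,\pi)$ has period $2$, and tends
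to a limit of modulus one as $\im s\to+\infty$.
\end{proposition}

\subsection{Global theory}
Let $G$ and $P=MN$ be defined over a number field $k$, and let $\pi$ be a
cuspidal representation of $M(\A)$. Integration over $\bar N(\A)$ and
$N(\A)$, with Tamagawa measures, defines global operators $\cJ(s)$ and
$\bar\cJ(s)$. At a finite place $w$ where $G$ is split and $\pi_w$ is
unramified with Satake parameter $t_w$, the local operator acts on the
spherical vector by
\begin{equation}\label{gk}
c_w(s,t_w)=\prod_{a\in R(N)}
\frac{1-a^\vee(t_w)q_w^{-n_as-1}}{1-a^\vee(t_w)q_w^{-n_as}}.
\end{equation}
At a complex place where $\pi_w$ is spherical, induced from the character
$|\cdot|_\C^{\lambda_w}$ of the torus, it acts on the spherical vector by
a constant times
$\prod_{a\in R(N)}(\langle\lambda_w,a^\vee\rangle+n_as)^{-1}$. These are
the Gindikin--Karpelevich formulas \cite{euler}. In the next proposition,
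norms are taken over the maximal compact subgroup.

\begin{proposition}\label{global}
The operators $\cJ(s)$ and $\bar\cJ(s)$ continue meromorphically and have
the following properties.
\begin{enumerate}
\item $\bar\cJ(s)\cJ(s)=1$. If $\pi$ is unitary, then $\cJ(s)$ is
holomorphic and unitary on $i\R$.
\item Let $G$ be split, $P$ maximal, and $\pi$ unitary with central
character $\omega$. Let $\eta$ be a non-trivial central cocharacter of
$M$ with values in the derived group of $G$. Suppose that
$(\omega\circ\eta)^2$ is ramified at some finite place. Then $\cJ(s)$ is
holomorphic for $\re s\geq0$, and bounded in each strip
$0\leq\re s\leq s_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The continuation and (1) are due to Langlands \cite{langlands,mw}. For
(2), use his formula for the norm of a truncated Eisenstein series
\cite[Section 4]{arthur80}. Its cross terms are multiples of
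$\langle f,\cJ(s)f\rangle$ and its conjugate, and occur only when $P$ is
conjugate to $\bar P$. The conjugating Weyl element inverts $\eta$. The
two forms on $M(\A)^1$ then have different central characters, and the
cross terms vanish. For $x=\re s>0$, the square of the norm is therefore
a positive multiple of
\[x^{-1}\bigl(e^{xT_1}\|f\|^2-e^{-xT_2}\|\cJ(s)f\|^2\bigr),\]
where $T_1,T_2$ depend only on the truncation. This is non-negative,
which proves (2).
\end{proof}

\section{Proof of Theorem \ref{rankone}}

\subsection{Test functions}
Let $L$ be a split reductive group over $F$ with connected centre $Z$.
Let $U$ be an open pro-$p$ subgroup of an Iwahori subgroup of $L(F)$. For
an irreducible representation $\sigma$ of $L(F)$, let $D(\sigma)$ be the
least dimension of an irreducible representation of $U$ that occurs in
$\sigma$. The following proposition refines the integrality of formal
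degrees \cite{vigneras}. Its test function is the Euler--Poincar\'e
function of Schneider and Stuhler \cite{ss}.

\begin{proposition}\label{degree}
There are a constant $c>0$ and a set $\Omega\subset L(F)$, compact modulo
$Z(F)$, with the following property. For each unitary supercuspidal
$\sigma$, with central character $\omega$, there is a smooth function
$f_\sigma$, supported on $\Omega$ and transforming by $\omega^{-1}$ under
$Z(F)$, such that:
\begin{enumerate}
\item for irreducible $\pi$ with central character $\omega$, the trace
$\tr\pi(f_\sigma)$ is $1$ if $\pi\simeq\sigma$ and $0$ otherwise;
\item $f_\sigma(1)\geq cD(\sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x$ run through representatives for the $L(F)$-orbits of facets in
the reduced building, chosen among the faces of a chamber fixed by $U$.
Let $P_x$ be the stabiliser of $x$, and $\varepsilon_x$ its orientation
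character. By \cite[Theorem II.3.1]{ss} there are compact open normal
subgroups $U_x\subset P_x$, depending on $\sigma$, such that $\sigma$ has
a finite resolution with $j$-th term
\[\bigoplus_{\dim x=j}\text{c-Ind}_{P_x}^{L(F)}V_x,\qquad
V_x=\sigma^{U_x}\otimes\varepsilon_x.\]
These terms and $\sigma$ are projective among smooth representations with
central character $\omega$. Hence
\[\sum_x(-1)^{\dim x}\dim\Hom_{P_x}(V_x,\pi)=\dim\Hom(\sigma,\pi).\]
So (1) holds with $\Omega=\bigcup P_x$ and
\[f_\sigma=\sum_x(-1)^{\dim x}\vol(P_x/Z(F))^{-1}\,
\overline{\tr V_x}\cdot 1_{P_x}.\]
By the Plancherel formula, $f_\sigma(1)$ is the formal degree of
$\sigma$. In particular it is positive.

The irreducible representations of $U$ have dimensions that are powers of
$p$. So $D(\sigma)$ divides the dimension of each one occurring in
$\sigma$, and therefore divides every $\dim V_x$. Thus
\[\vol(UZ(F)/Z(F))\,f_\sigma(1)
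=\sum_x(-1)^{\dim x}\frac{\dim V_x}{[P_x:UZ(F)]}\]
is a positive integral multiple of $D(\sigma)/\prod_x[P_x:UZ(F)]$. This
proves (2).
\end{proof}

We shall also use the following standard fact.

\begin{proposition}\label{decay}
Let $H$ be a split almost simple group over $F$. Let $U_1$ be a compact
open subgroup of $H(F)$, and $u\in U_1$ an element that is not central in
$H$. Then $\tr\tau(u)/\dim\tau\to0$ as $\tau$ leaves every finite set of
irreducible representations of $U_1$.
\end{proposition}

\begin{proof}
Since $H$ is almost simple, the morphism $H^j\to H$ given by
$(x_i)\mapsto\prod x_iux_i^{-1}$ is dominant for large $j$. In
characteristic zero it is then submersive outside a proper Zariski closed
set, which has measure zero. So the image of the Haar probability measure
on $U_1^j$ has a density $\nu\in L^1(U_1)$. By Schur's lemma, $\tau(\nu)$
is the scalar $(\tr\tau(u)/\dim\tau)^j$. Approximating $\nu$ in $L^1$ by
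locally constant functions shows that this scalar tends to zero.
\end{proof}

\subsection{A family of cusp forms}
The main step is the following proposition. Its proof occupies this
subsection and the next.

\begin{proposition}\label{factor}
Let $G$ and $P=LN$ be as in Theorem \ref{rankone}. Let $L_1$ be an almost
simple factor of the derived group of $L$ which does not centralise $N$.
Then the supercuspidal representations $\sigma$ of $L(F)$ with
$\kappa(\sigma)\leq C$ are bounded on $L_1$.
\end{proposition}

Embed $G$ in a split group with connected centre and the same derived
group. Each $\sigma$ occurs in the restriction of a supercuspidal
representation of the larger Levi subgroup, and that representation has
the same Plancherel measure. By Section \ref{section:depth}, we may
therefore assume that $G$ has connected centre. Then the centre $Z$ of
$L$ is a split torus. Put $\bar L=L/Z$, and let $L'$ be the kernel of the
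projection of $L$ onto the adjoint group of $L_1$. It is connected and
contains $Z$.

Suppose that the proposition is false. Then there are unitary
supercuspidal representations $\sigma_n$ with $\kappa(\sigma_n)\leq C$,
such that $\sigma_n$ has no non-zero vector fixed by the $n$-th
congruence subgroup of $L_1(F)$.

Choose $U=U_1\times U'$, where $U_1\subset L_1(F)$ and $U'\subset L'(F)$
are small open pro-$p$ subgroups, and $U_1$ meets the centre of $L_1$
trivially. Let $\tau_n=\tau_{1,n}\otimes\tau_n'$ be an irreducible
representation of $U$ of dimension $D(\sigma_n)$ occurring in $\sigma_n$.
Extend it to $UZ(F)$ by the central character of $\sigma_n$, and put
\[f_n=\frac{f_{\sigma_n}}{f_{\sigma_n}(1)},\qquad
f_n'=\frac{\overline{\tr\tau_n}}{\dim\tau_n}\,1_{UZ(F)}.\]
The trace $\tr\pi(f_n')$ is a fixed positive constant times the
multiplicity of $\tau_n$ in $\pi$, divided by $D(\sigma_n)$. By
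Proposition \ref{degree} there is $C_1$, independent of $n$, with
\begin{equation}\label{dominate}
0\leq\tr\pi(f_n)\leq C_1\tr\pi(f_n')
\end{equation}
for all irreducible $\pi$ having the central character of $\sigma_n$. The
representations $\tau_{1,n}$ leave every finite set. So Proposition
\ref{decay} gives
\begin{equation}\label{pointwise}
|f_n'|\leq1,\qquad f_n'(g)\to0\quad\text{for all } g\in L(F)\setminus L'(F).
\end{equation}

\subsubsection{Central characters}
Choose a totally imaginary number field $k$ with a place $v$ such that
$k_v\simeq F$, and regard all our groups as split groups over $k$. Choose
four further finite places $w_0,w_1,w_2,w_3$. Put
$S_f=\{v,w_1,w_2,w_3\}$, and let $S$ consist of $S_f$ and the archimedean
places. Note that $w_0\notin S$.

Let $\eta$ be as in Proposition \ref{global}. Fix a unitary supercuspidal
representation $\rho$ of $L(k_{w_1})$, which exists by \cite{bp}. After
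twisting it by a character, we may assume that
$(\omega_\rho\circ\eta)^2$ is ramified.

Let $V=\prod V_w\subset Z(\A)$, where $V_w$ is maximal compact for
$w\neq w_3$, and $V_{w_3}$ is a compact open subgroup so small that
$V\cap Z(k)=1$. Consider the character of $V$ given by
$\omega_{\sigma_n}$ at $v$, by $\omega_\rho$ at $w_1$, and trivial
elsewhere. It extends to a unitary character $\omega_n$ of
$Z(k)\backslash Z(\A)$.

The identity component of $Z(k)\backslash Z(\A)/V$ is the quotient of the
vector group $Z(k_\infty)/V_\infty$ by a discrete subgroup. So we can
choose the extensions with $\omega_{n,\infty}$ in a compact set. Passing
to a subsequence, we assume that $\omega_{n,\infty}$ converges.

Twist $\sigma_n$ by a unitary unramified character so that its central
character is $\omega_{n,v}$, and twist $f_n$ and $f'_n$ accordingly. Let
$\rho_n$ be a unitary unramified twist of $\rho$ with central character
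$\omega_{n,w_1}$. Let $\nu_n$ be a unitary unramified character of
$L(k_{w_2})$ extending $\omega_{n,w_2}$.

\subsubsection{The trace formula}
For a compactly supported function $h$, put
$h^{(n)}(g)=\int_Zh(zg)\omega_n(z)\,dz$. We use the following local test
functions.
\begin{itemize}
\item At $v$, either $f_n$ or $f_n'$.
\item At $w_1$, the twist of $f_\rho$ which picks out $\rho_n$.
\item At $w_2$, the function $\nu_n^{-1}f_{EP}/f_{EP}(1)$, where $f_{EP}$
is Kottwitz's Euler--Poincar\'e function on $\bar L(k_{w_2})$.
\item At $w_3$, the function $(1_{K'})^{(n)}$. Here $K'$ is a compact
open subgroup, to be chosen below, with $K'\cap Z\subset V_{w_3}$.
\item At infinity, $h^{(n)}$, where $h=h_0*h_0^*$ and $h_0$ is smooth,
compactly supported and spherical. We choose $h_0$ so that $h^{(n)}(1)$
has a positive limit.
\item Outside $S$, the function $\varphi^{(n)}$, where $\varphi$ is in
the spherical Hecke algebra of $L(\A^S)$.
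\end{itemize}
Modulo the centre, their supports lie in a compact set independent of
$n$.

By \cite[Theorems 2 and $2'$]{kottwitz}, the orbital integrals of
$f_{EP}$ vanish except at elliptic semisimple elements. Its trace on an
irreducible unitary representation vanishes unless the representation is
trivial or Steinberg on each simple factor. For a local component of a
cuspidal representation, strong approximation excludes a trivial factor.
On the Steinberg representation the trace has the sign of $f_{EP}(1)$.
Hence all our functions at $S$ have non-negative trace on the local
components of cuspidal representations.

Let $\pi$ be a cuspidal representation of $L(\A)$ with central character
$\omega_n$, unramified outside $S$. Let $m_n(\pi)$ be its multiplicity
times the product of the traces at $S$, with $f_n$ at $v$. Define
$m_n'(\pi)$ in the same way with $f_n'$. By \eqref{dominate},
\begin{equation}\label{weights}
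0\leq m_n(\pi)\leq C_1m'_n(\pi).
\end{equation}
Let $\cX_w$ be the compact set of Satake parameters of unitary unramified
representations of $L(k_w)$, and put $\cX=\prod_{w\notin S}\cX_w$. Each
$\pi$ gives a point $t(\pi)\in\cX$. By the Stone--Weierstrass theorem,
the Satake transforms $\hat\varphi$ are dense in $C(\cX)$.

The function at $w_1$ has non-zero trace only on a supercuspidal
representation, and the one at $w_2$ has only elliptic semisimple orbital
integrals. So Arthur's simple trace formula
\cite[Corollaries 7.3 and 7.4]{arthur88} applies. With a fixed central
character, it reads
\begin{equation}\label{trace}
\sum_\pi m_n(\pi)\hat\varphi(t(\pi))=\sum_\gamma a(\gamma)
\int_{I_\gamma(\A)\backslash\bar L(\A)}\Phi_n(x^{-1}\gamma x)\,dx,
\end{equation}
and likewise for $m_n'$. Here $\Phi_n$ is the product of the local
functions, $\gamma$ runs over the elliptic semisimple classes of
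$\bar L(k)$, lifted to $L(k)$, and $I_\gamma$ is the connected
centraliser. The constants $a(\gamma)>0$ are independent of $n$. For
fixed $\varphi$, only a finite set of classes, independent of $n$, meets
the support.

Take $\varphi=1$. A semisimple class $\gamma\neq1$ is closed in
$\bar L(k_{w_3})$ and does not contain $1$. So we can fix $K'$ small
enough that only $\gamma=1$ contributes. Then $\sum m_n(\pi)$ and
$\sum m_n'(\pi)$ both converge to a positive number $A$.

If $m_n(\pi)\neq0$, then $\pi_\infty$ is unitary and spherical, so the
real part of its parameter $\lambda(\pi)$ is bounded. Replace $h$ by
$(b-{\mathcal C})h$, where ${\mathcal C}$ is the Casimir operator and $b$
is a large constant. This multiplies $m_n(\pi)$ by at least
$|\lambda(\pi)|^2$ and does not enlarge the support. Hence
$\sum m_n(\pi)|\lambda(\pi)|^2$ is bounded. Fix $R$ so that the terms
with $|\lambda(\pi)|\leq R$ have total mass at least $A/2$ for large $n$.
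After passing to a subsequence, the weak limits
\[m=\lim_n\sum_{|\lambda(\pi)|\leq R}m_n(\pi)\,\delta_{t(\pi)},\qquad
m'=\lim_n\sum_\pi m_n'(\pi)\,\delta_{t(\pi)}\]
exist as finite measures on $\cX$. By \eqref{weights},
\begin{equation}\label{limits}
m\neq0,\qquad m\leq C_1m'.
\end{equation}

\subsection{The Euler products of the family}
For $t\in\cX$ put
\[c(s,t)=\prod_{w\notin S}c_w(s,t_w),\]
with $c_w$ as in \eqref{gk}. Unitary spherical functions are bounded, so
$|a^\vee(t_w)|$ is at most a fixed power of $q_w$. Hence there is $s_0$
such that the product converges absolutely and uniformly for
$\re s\geq s_0$ and $t\in\cX$.

Let $\cE_B$ be the set of $t\in\cX$ for which $c(s,t)$ extends
holomorphically to $\re s>0$ and satisfies $|c(s,t)|\leq B(1+|s|)^B$
there. By Montel's theorem, $\cE_B$ is closed.

\begin{claim}\label{claim1}
The measure $m$ is supported on $\cE_B$ for some $B$.
\end{claim}

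\begin{proof}[Proof of Claim \ref{claim1}]
Let $m_n(\pi)\neq0$ and $|\lambda(\pi)|\leq R$. Write $c(s)=c(s,t(\pi))$
and
\[Q_0(s)=\prod_{w\mid\infty}\ \prod_{a\in R(N)}
(\langle\lambda_w,a^\vee\rangle+n_as).\]
This polynomial has a fixed degree $d$ and bounded coefficients.

Take $f=\otimes f_w$ in the representation induced from $\pi$, with $f_w$
spherical for $w\notin S_f$, and with $f_w$ as in \eqref{value} for
$w\in S_f$. Then $(\cJ(s)f)(1)$ is a non-zero constant times
$c(s)Q_0(s)^{-1}f(1)$. By the choice of $\rho$, Proposition
\ref{global}(2) applies. So $c(s)$ is holomorphic for $\re s\geq0$, and
$c(s)/(1+s)^d$ is bounded in the strip $0\leq\re s\leq s_0$. So far the
bound depends on $\pi$.

On the imaginary axis $\cJ(s)$ is unitary. By \eqref{norm} this says that
\[|c(s)|^2=C_2\,|Q_0(s)|^2\prod_{w\in S_f}\mu(s,\pi_w),\qquad s\in i\R,\]
where $C_2$ depends only on the measures. At $v$ we have
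$\pi_v\simeq\sigma_n$, so $\mu(s,\pi_v)\leq C$ by Proposition
\ref{kappa}. At $w_1,w_2,w_3$ the representations $\pi_w$ have bounded
depth, and Proposition \ref{upper} bounds $\mu(s,\pi_w)$. Hence
$c(s)/(1+s)^d$ is bounded on $i\R$ independently of $n$ and $\pi$. The
same is true for $\re s\geq s_0$. By the Phragm\'en--Lindel\"of
principle, $t(\pi)\in\cE_B$ for a fixed $B$. Since $\cE_B$ is closed, the
claim follows.
\end{proof}

Let $T$, $T_1$, $T'$ be compatible split maximal tori of $L$, $L_1$,
$L'$. The isogeny $T_1\times T'\to T$ gives an isogeny
$\hat T\to\hat T_1\times\hat T'$ of dual tori. For $t\in\cX$, let
$(y,y')$ be the image of $t_{w_0}$, taken modulo the Weyl groups. Put
$z=(y',(t_w)_{w\neq w_0})$.

\begin{claim}\label{claim2}
The image of $m'$ under $t\mapsto(y,z)$ is the product of the spherical
Plancherel measure of $L_1(k_{w_0})$ and a measure in the variable $z$.
\end{claim}

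\begin{proof}[Proof of Claim \ref{claim2}]
Let $\varphi_1$ and $\varphi'$ be spherical Hecke functions on
$L_1(k_{w_0})$ and $L'(k_{w_0})$, viewed as measures on $L(k_{w_0})$. Put
$K=L(\cO_{w_0})$. Conjugation by $K$ preserves both measures. So
$\varphi_1*\varphi'*1_K$ is spherical, and its Satake transform is
$\hat\varphi_1(y)\hat\varphi'(y')$. For $g\in L'(k_{w_0})$,
\[(\varphi_1*\varphi'*1_K)(g)=\int_{L_1(k_{w_0})}\varphi_1(x)\,
(\varphi'*1_K)(x^{-1}g)\,dx .\]
The integrand vanishes unless $x$ has integral image in the adjoint group
of $L_1$, that is, unless $x\in L_1(\cO_{w_0})$. Thus if
$\varphi_1(1)=0$, the function $\varphi_1*\varphi'*1_K$ vanishes on
$L'(k_{w_0})$.

Assume that $\varphi_1(1)=0$. Apply \eqref{trace} for $m_n'$ to
$\varphi=(\varphi_1*\varphi'*1_K)\otimes\varphi''$, where $\varphi''$ is
any spherical function away from $S\cup\{w_0\}$. The terms with
$\gamma\in L'(k)$ vanish, since $L'$ is normal and contains $Z$. The
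finitely many other terms tend to zero, by \eqref{pointwise} and
dominated convergence. Therefore $\int\hat\varphi\,dm'=0$.

By linearity, for arbitrary $\varphi_1$ we get
\[\int\hat\varphi_1(y)\,\hat\varphi'\hat\varphi''\,dm'
=\varphi_1(1)\int\hat\varphi'\hat\varphi''\,dm'.\]
Now $\varphi_1(1)$ is the integral of $\hat\varphi_1$ against the
Plancherel measure. The claim follows from the density of Satake
transforms.
\end{proof}

The spherical Plancherel measure is supported on the maximal compact
subgroup $\hat T_1^u$ of $\hat T_1$, modulo the Weyl group. It is
absolutely continuous with respect to Haar measure \cite{macdonald}.

\begin{claim}\label{claim3}
Fix $z$. The set $Y$ of $y\in\hat T_1^u$ such that $(y,z)$ is the image
of a point of $\cE_B$ has Haar measure zero.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim3}]
We may assume that $Y$ is not empty. Write $q_0=q_{w_0}$, and fix a
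representative $y'\in\hat T'$. The function
\[g(s)=\prod_{w\notin S\cup\{w_0\}}c_w(s,t_w)\]
depends only on $z$, and equals $c(s,t)/c_{w_0}(s,t_{w_0})$ for any
$t\in\cE_B$ above $z$. So on $\re s>0$ it is a non-zero quotient of
bounded holomorphic functions. It has countably many zeros. By the
theorems of Fatou and Riesz \cite[Chapter 2]{duren}, it has a finite
non-zero non-tangential limit at almost every point of $i\R$. Let
${\mathcal N}$ be the set of $s_1$ with $\re s_1\geq0$ such that
$g(s_1+x)\to0$ as $x\downarrow0$. Then the imaginary parts of the points
of ${\mathcal N}$ form a null set in $\R$.

There is an integer $e\geq1$ such that, for all $a\in R(N)$,
\[a^\vee(t_{w_0})^e=a_1(y)\,a'(y'),\]
where $a_1$ and $a'$ are characters of $\hat T_1$ and $\hat T'$. Let
$R_1$ be the set of $a\in R(N)$ for which $a_1$ is non-trivial. These are
the roots that are not orthogonal to all roots of $L_1$. Since $L_1$ does
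not centralise $N$, the set $R_1$ is not empty. For $b\notin R_1$, the
number $b^\vee(t_{w_0})^e$ depends only on $y'$. So the numerators in
\eqref{gk} indexed by such $b$ vanish only on a countable set
${\mathcal N}'$ that is independent of $y$.

Let $y\in Y$, and let $t\in\cE_B$ lie above $(y,z)$. For $a\in R_1$ put
\[x_a=\frac{\log|a^\vee(t_{w_0})|}{n_a\log q_0}.\]
The set $R_1$ is stable under the Weyl group of $L$. So
$\sum_{a\in R_1}a^\vee$ is a cocharacter of $Z$. As the central character
is unitary, $\sum_{a\in R_1}n_ax_a=0$. Choose $a\in R_1$ with $x_a$
maximal; then $x_a\geq0$. Choose $s_1$ with
$q_0^{n_as_1}=a^\vee(t_{w_0})$, so that $\re s_1=x_a$.

The denominator of $c_{w_0}$ vanishes at $s_1$. A numerator indexed by
$b\in R_1$ vanishes only on the line $\re s=x_b-1/n_b$, which is to the
left of $s_1$. So either $s_1\in{\mathcal N}'$, or $c_{w_0}$ has a pole
at $s_1$. In the second case $s_1\in{\mathcal N}$, because $c_{w_0}g$ is
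bounded near $s_1$ in the half plane $\re s>0$.

In both cases $\im s_1$ lies in a null set that does not depend on $y$.
Moreover
\[\arg a_1(y)\equiv e\,n_a(\log q_0)\im s_1-\arg a'(y')\pmod{2\pi}.\]
So $a_1(y)$ lies in a fixed null subset of the unit circle. There are
finitely many $a\in R_1$, and each $a_1$ is a non-trivial character of
the compact torus $\hat T_1^u$. Hence $Y$ has measure zero.
\end{proof}

The image of $\cE_B$ under $t\mapsto(y,z)$ is compact. By Claims
\ref{claim2} and \ref{claim3} and Fubini's theorem, $m'(\cE_B)=0$. By
Claim \ref{claim1} and \eqref{limits}, $m'(\cE_B)>0$. This contradiction
proves Proposition \ref{factor}.

\subsection{The central character}
We now finish the proof of Theorem \ref{rankone}. Replacing $G$ by $G^+$,
and each $\sigma$ by a constituent of its restriction, we may assume that
$G$ is almost simple. Then $L=L^+$ has a one-dimensional centre.

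We first note that for any proper parabolic subgroup $MN$ of an almost
simple group,
\begin{equation}\label{span}
\text{the roots in $R(N)$ span the same space as all the roots.}
\end{equation}
Indeed, if a root $b$ of $M$ is not orthogonal to some $a\in R(N)$, then
$a+b$ or $a-b$ is in $R(N)$. So every root lies in the span of $R(N)$ or
is orthogonal to it, and the root system is irreducible. The same
statement follows for coroots.

By \eqref{span}, no almost simple factor of $L$ centralises $N$.
Proposition \ref{factor} therefore shows that the $\sigma$ with
$\kappa(\sigma)\leq C$ are bounded on the derived group of $L$.

We may take $\sigma$ unitary. Let $\eta$ be a non-trivial central
cocharacter of $L$. The map $\Delta\circ\eta$ is a non-zero power map, so
it is injective on a fixed compact open subgroup of $F^*$. Choose a
unitary character $\chi_\sigma$ of $F^*$ with
$\chi_\sigma\circ\Delta\circ\eta=\omega_\sigma\circ\eta$ on this
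subgroup. By Section \ref{section:depth}, the representations
$\sigma\otimes(\chi_\sigma\circ\Delta)^{-1}$ have bounded depth. So they
lie in finitely many inertial classes.

Every unramified character of $L(F)$ is a power of $|\Delta|$. After
changing $\chi_\sigma$ by a unitary unramified character, we thus have
$\sigma\simeq\sigma_0\otimes\chi_\sigma\circ\Delta$, with $\sigma_0$ in a
finite set of unitary supercuspidal representations. By Proposition
\ref{twist}, the conductor of $\chi_\sigma$ is bounded. Hence the
$\sigma$ have bounded depth, and Theorem \ref{rankone} is proved.

\begin{remark}
Equidistribution of Hecke eigenvalues in families with a prescribed
supercuspidal component is proved in \cite{kst} for large $p$, with an
error term, using Yu's construction. Here the inequality \eqref{dominate}
takes its place. It shows only that $m$ is absolutely continuous with
respect to $m'$, but that is enough. Bounding Euler products by means of
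truncated Eisenstein series, as in Claim \ref{claim1}, is a known
technique; see \cite{gelbartlapid}.
\end{remark}

\begin{remark}
The proof is by compactness, and gives no explicit bound for the depth in
terms of $\kappa$. We have not proved the conjecture for non-split
groups.
\end{remark}

\section{Applications}

\subsection{Conductor and depth}

\begin{proof}[Proof of Theorem \ref{conductor}]
There are finitely many standard Levi subgroups $L\subset M$, so we may
fix $L$ and consider those $\pi$ with supercuspidal support $(L,\sigma)$.
By Proposition \ref{kappa}, $\kappa(\pi)=\prod_\alpha\kappa_\alpha(\sigma)$.

Let $L^+_\alpha$ be the subgroup of Theorem \ref{rankone} for
$L\subset G_\alpha$. The number $\kappa_\alpha(\sigma)$ depends only on
the inertial class of a constituent of $\sigma|_{L^+_\alpha(F)}$. By
Theorem \ref{rankone}, it takes only finitely many values below any given
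bound. In particular it has a positive lower bound. So a bound on the
product $\kappa(\pi)$ gives a bound on each factor. By Theorem
\ref{rankone} again, the $\sigma$ are bounded on every $L^+_\alpha$.

The Lie algebras of the $L^+_\alpha$ span an ideal of the Lie algebra of
$L$. This ideal contains the coroots of all roots in $R(N)$. By
\eqref{span} it contains a Cartan subalgebra, and so it is the whole Lie
algebra. By Section \ref{section:depth}, the $\sigma$ have bounded depth.
Hence the $\pi$ lie in finitely many Bernstein components.
\end{proof}

\begin{proof}[Proof of Corollary \ref{converse}]
By \cite[Theorem 3.5 and Corollary 3.6]{shahidi}, the $\gamma$-factors of
a generic representation determine its Plancherel measure, and hence
$\kappa$. So the representations in question lie in finitely many
inertial classes. An inertial class of supercuspidal representations has
only finitely many members with a given central character.
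\end{proof}

\subsection{Cusp forms with given Hecke eigenvalues}
We compare two global functional equations and then separate the places.
Arguments of this kind are used for $L$-factors in \cite{kable,ar}, and
for Plancherel measures in \cite{choiy,ganlomeli}.

\begin{proof}[Proof of Theorem \ref{finite}]
We may assume that $S$ contains the archimedean places. Let $S_f$ be the
set of its finite places. Let $\pi'$ agree with $\pi$ outside $S$.

Choose a finite set $S'\supset S$ outside which all the data are
unramified. Apply the identity $\bar\cJ(s)\cJ(s)=1$ to a vector that is
spherical outside $S'$. It expresses $\prod_{v\in S'}\mu(s,\pi_v)$ as a
product of the meromorphic continuations of two Euler products over the
places outside $S'$. These Euler products are the same for $\pi'$, and so
are the factors at $S'\setminus S$. Hence
\[\prod_{v\in S}\mu(s,\pi_v)=\prod_{v\in S}\mu(s,\pi'_v).\]
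Let $Q,T$ and $Q',T'$ be the products, over the archimedean places, of
the functions of Proposition \ref{arch} for $\pi$ and $\pi'$. Then
\begin{equation}\label{ratio}
\prod_{v\in S_f}\frac{\mu(s,\pi'_v)}{\mu(s,\pi_v)}
=\frac{Q(s)T(s)}{Q'(s)T'(s)}.
\end{equation}

For $\re s$ large, the left side of \eqref{ratio} is an absolutely
convergent Dirichlet series, with positive constant term
$\prod_{v\in S_f}\kappa(\pi_v')/\kappa(\pi_v)$. The polynomials $Q$ and
$Q'$ have the same leading term. So the right side tends to a limit of
modulus one as $\im s\to+\infty$. The coefficients of an absolutely
convergent Dirichlet series are mean values along a vertical half line,
so a series with such a limit is constant. Thus both sides of
\eqref{ratio} equal $1$. Then $Q/Q'=T'/T$ is rational and periodic, hence
constant. We conclude that
\[\prod_{v\in S_f}\kappa(\pi'_v)=\prod_{v\in S_f}\kappa(\pi_v),
\qquad Q'=Q.\]

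By Theorem \ref{conductor}, $\kappa$ has a positive lower bound at each
place of $S_f$. The first equality therefore bounds each
$\kappa(\pi'_v)$, and Theorem \ref{conductor} then bounds the depth of
$\pi'_v$. So all the $\pi'$ have a non-zero vector fixed by one compact
open subgroup of the finite ad\`elic points of $M$.

Let $\lambda'$ be the infinitesimal character of $\pi'_\infty$. The
second equality leaves finitely many possibilities for each number
$\langle\lambda',a^\vee\rangle$ occurring in $Q'$. By \eqref{span}, there
are finitely many possibilities for $\lambda'$. By Harish-Chandra's
finiteness theorem \cite{boreljacquet}, only finitely many cuspidal
representations have a given infinitesimal character and a non-zero
vector fixed by a given compact open subgroup.
\end{proof}

\begin{proof}[Proof of Corollary \ref{e6e7}]
Let $H$ be one of the groups in the corollary. Then $H=M/Z$, where $M$ is
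a maximal Levi subgroup of an adjoint group $G$, and $Z\simeq GL(1)$ is
the centre of $M$. For split $E_6$ and $E_7$, take $G$ split of type
$E_7$ and $E_8$ respectively. For the tube domain, take the form of $E_8$
of rank four over $\Q$ attached to the definite octonions. It is split at
every finite place. The map $M(\A)\to H(\A)$ is surjective, so the
cuspidal representations of $H(\A)$ are those of $M(\A)$ with trivial
central character. Theorem \ref{finite} now applies.
\end{proof}

\begin{remark}
The same proof works for every split adjoint simple group that is not of
type $G_2$, $F_4$ or $E_8$. These three types do not occur in proper Levi
subgroups of simple groups, and the method says nothing about their
cuspidal representations.
\end{remark}

\end{document}
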